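\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,fullpage}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ntn}[prop]{Notation}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
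\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Duflo's theorem for affinoid enveloping algebras\\ of arbitrary Lie lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be the affinoid enveloping algebra of an arbitrary lattice in an algebraic Lie algebra $\g$ over a $p$-adic field. We prove Gabber's inequality for simple $B$-modules and show that the primitive ideals of $B$ lie over those of $U(\g)$, with finite fibres and with the same dimension. As an application, we obtain the theorems of Duflo and of Dixmier for $B$. In particular, if $\g$ is semisimple, every primitive ideal of $B$ is the annihilator of a simple highest weight module defined over a finite extension of the base field.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $\V$ of characteristic zero, with uniformizer $\pi$, residue field $k$ of characteristic $p>0$ and fraction field $K$. Let $\g$ be a finite dimensional Lie algebra over $K$ and $\Lambda\subset\g$ a lattice stable under the bracket. Completing $U(\Lambda)$ and inverting $\pi$ gives a noetherian Banach algebra $B$, the affinoid enveloping algebra of $\Lambda$, in which $U=U(\g)$ is dense. Ardakov and Wadsley showed that such algebras occur as microlocalisations of Iwasawa algebras \cite[\S10]{AW}. For $K=\mathbb Q_p$ and $p$ odd, every lattice arises in this way from a uniform pro-$p$ group. For $\Lambda=\pi^n\Lie(\mathbf G)$, with $\mathbf G$ a split semisimple group scheme over $\V$, they asked whether Duflo's theorem \cite{Duflo} holds for $B$: is a primitive ideal with $K$-rational central character the annihilator of a simple highest weight module \cite[Question A]{AWVerma}? Stanciu answered this for those lattices \cite{Stanciu}. His proof uses $\mathbf G$-equivariant sheaves on the double flag scheme, which are not available for a general lattice. For nilpotent $\g$, Jones studied the parallel problem of describing primitive ideals by Dixmier's induced modules, and obtained a description after restriction to the subalgebra attached to $p^n\Lambda$ for large $n$ \cite{Jones}.

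In this paper we treat both problems for all lattices and all $p$, assuming only that $\g$ is the Lie algebra of a connected linear algebraic group $G$. We prove that a prime ideal $P$ of $B$ is primitive if and only if $P\cap U$ is primitive. In that case, let $L$ be \emph{any} simple $U$-module with annihilator $P\cap U$. Then $P$ is the annihilator of a simple quotient of the completion of a translate of $L$ by a point of $G$ over a finite extension of $K$ (Theorem \ref{main}). Taking for $L$ a highest weight module or an induced module gives the theorems of Duflo and Dixmier for $B$ (Corollary \ref{duflo}). The translation cannot be omitted, and $P\cap U$ need not determine $P$ (Example \ref{example}). However, only finitely many primes lie over a primitive ideal of $U$, and they all have its dimension (Theorem \ref{fibres}). We also prove that $\dim (B/\Ann M)\leq 2\dim M$ for every simple $B$-module $M$ (Theorem \ref{gabber}). This is the analogue of Gabber's inequality \cite[Chapter 9]{KL}. The Bernstein inequality of \cite[\S9]{AW} concerns the lattices $\pi^n\Lie(\mathbf G)$ with $n>0$, and its bound is given by the minimal nilpotent orbit.

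The proof has two ingredients. The first attaches to a $B$-module of dimension $d$ a finite dimensional representation of $B$ over a completed Weyl skew field $E_d$, and shows that the Weyl algebra $A_{d+1}$ has no such representation. We make approximately commuting operators commute exactly by adjoining canonical variables, a device reminiscent of the conversion of constraints in \cite{BT}. We then localise at the generic point of the reduction and complete. Completed localisations of this kind are used in \cite[\S8]{AW} and, for arithmetic $\mathcal D$-modules, in \cite[\S2]{Caro}; for algebraic bounds on endomorphisms of modules over Weyl algebras, see \cite{Joseph}. The second ingredient is algebraic. We use the family of all translates of a $U$-module, with its connection, to produce an action of a large Weyl algebra. For Verma modules, varying the Borel subalgebra in a family goes back to Beilinson and Bernstein \cite{BB}.

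\section*{Conventions and notation}

We keep $\V,\pi,k,K$ as above; $k$ need not be perfect. Algebras and their homomorphisms are unital, modules are left modules unless otherwise stated, and ideals are two-sided. A $\V$-module is \emph{complete} if it is $\pi$-adically separated and complete. For such a module $M_0$, we write $M_0\langle\eta\rangle$ for the module of power series in $\eta=(\eta_1,\dots,\eta_d)$ whose coefficients tend to $0$. The $r$th Weyl algebra over $K$ is $A_r$. If $D$ is a division ring, $D(t_1,\dots,t_m)$ is the division ring of fractions of the polynomial ring in central variables. A subscript $K'$ denotes extension of scalars to $K'$. We use Goldie's theory and the elementary properties of Gelfand--Kirillov dimension freely \cite{KL,MR}.

\section{Preliminaries on complete algebras}

\begin{empt}[Dimension]\label{dimension}
Call a $\V$-algebra $C_0$ \emph{admissible} if it is complete and torsion free, and $C_0/\pi$ is a finite module over a finitely generated central $k$-subalgebra $Z$. Then $C_0$ and $C=C_0[1/\pi]$ are noetherian, finitely generated $C$-modules are Banach spaces, and their submodules are closed.

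A \emph{lattice} in a finitely generated $C$-module $M$ is a finitely generated $C_0$-submodule $M_0$ spanning $M$ over $K$. The support of $M_0/\pi$ in $\operatorname{Spec}Z$ does not depend on $M_0$. Indeed, one reduces to comparing lattices with $\pi M_0\subset M_0'\subset M_0$, and their reductions are extensions of the same two modules. We denote by $\dim M$ the dimension of this support. It equals the Gelfand--Kirillov dimension of $M_0/\pi$. The support of an extension is the union of the supports of its two terms.

A nonzero module is \emph{pure} if all its nonzero submodules have the same dimension. A nonzero submodule of least dimension is pure, so every finitely generated module has a finite filtration with pure factors.
\end{empt}

\begin{lem}\label{commute}
Let $C_0$ be a complete torsion free $\V$-algebra, let $y_1,\dots,y_d\in C_0$ be central modulo $\pi$, and let $0\neq h\in\pi\V$. There is a power $q$ of $p$ with the following property. For every complete $C_0$-module $M_0$, there are $\V$-linear operators $Y_1,\dots,Y_d$ and an action $\theta$ of $C_0$ on $M_0\langle\eta_1,\dots,\eta_d\rangle$, functorial in $M_0$, such that:
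\begin{enumerate}[(i)]
\item $[Y_i,Y_j]=0$, $[\eta_i,Y_j]=h\delta_{ij}$, and $\theta(C_0)$ commutes with all $Y_j$ and $\eta_j$;
\item modulo $\pi$, we have $Y_j=y_j^q$ and $\theta(c)=c$;
\item if $I_0$ is an ideal, finitely generated as a right ideal, and $C_0/I_0$ is torsion free, then $\theta(I_0)M_0\langle\eta\rangle=(I_0M_0)\langle\eta\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
If $[z,C_0]\subset\pi^jC_0$ with $j\geq1$, then
\[
[z^p,c]=\sum_{i=1}^p\binom pi(\ad z)^i(c)\,z^{p-i}\in\pi^{j+1}C_0 .
\]
We can therefore choose $q$ with $[y_j^q,C_0]\subset p^2hC_0$ for all $j$.

Suppose first $d=1$. Put $z=y_1^q$ and $\delta=h^{-1}\ad z$. This is a derivation, and $\delta^n/n!$ maps $C_0$ to $p^nC_0$. Hence
\[
\theta(c)=\sum_{n\geq0}\frac{\delta^n(c)}{n!}\,\eta^n
\]
defines an algebra homomorphism $C_0\to C_0\langle\eta\rangle$. Set $Y=z-h\,\partial/\partial\eta$. Then $[\eta,Y]=h$ and
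\[
[Y,\theta(c)]=h\,\theta(\delta c)-h\,\theta(\delta c)=0 .
\]
This gives (i), and (ii) is clear. For (iii), write $I_0=\sum_{i=1}^s c_iC_0$ and $N_0=I_0M_0$. For $c\in I_0$ we have $\delta^n(c)/n!\in p^nI_0$. Thus $\theta(c)$ maps $M_0\langle\eta\rangle$ to $N_0\langle\eta\rangle$ and agrees with $c$ modulo $\pi N_0\langle\eta\rangle$. The map $(\theta(c_i))\colon M_0\langle\eta\rangle^s\to N_0\langle\eta\rangle$ is then surjective modulo $\pi$, hence surjective.

For general $d$, apply this construction to $y_d$ and to the $C_0$-module $M_0\langle\eta_1,\dots,\eta_{d-1}\rangle$ obtained by induction. The operators already constructed are $C_0$-linear, so by functoriality they commute with the new ones.
\end{proof}

\begin{ntn}[The completed Weyl skew field]\label{skew}
Let $W_d$ be the completion of the $\V$-algebra with generators $Y_1,\dots,Y_d,\eta_1,\dots,\eta_d$ and relations
\[
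[Y_i,Y_j]=[\eta_i,\eta_j]=0,\qquad[\eta_i,Y_j]=\pi\delta_{ij}.
\]
Since $W_d/\pi=k[Y,\eta]$, it is a noetherian domain and its $\pi$-adic valuation extends to its division ring of fractions. Let $E_d$ be the completion of that division ring and $E_d^\circ$ its valuation ring. The residue field is $\kappa=k(Y,\eta)$. Exchanging $Y_j$ and $\eta_j$ gives $E_d\cong E_d^{\op}$.

If $N$ is a finitely generated $W_d$-module without $\pi$-torsion, then
\[
\operatorname{Tor}_1^{W_d}(\kappa,N)=\operatorname{Tor}_1^{k[Y,\eta]}(\kappa,N/\pi)=0 .
\]
So $E_d^\circ\otimes_{W_d}N$ has no $\pi$-torsion and is free. Consequently
\begin{equation}\label{rank}
\dim_{E_d}(E_d\otimes_{W_d}N)=\operatorname{rank}_{k[Y,\eta]}(N/\pi).
\end{equation}
\end{ntn}

\begin{empt}[Localisation]\label{functor}
Let $C_0$ be admissible and let $M\neq0$ be a finitely generated $C$-module of dimension $d$. By Noether normalisation, there are $y_1,\dots,y_d\in C_0$ with images in $Z$ such that $M_0/\pi$ is finite over $k[y]$. We apply Lemma \ref{commute} with $h=\pi$.

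For any subquotient $N$ of $M$, with lattice $N_0$, the $W_d$-module $N_0\langle\eta\rangle$ is finitely generated, since its reduction is finite over $k[Y,\eta]$. Put
\[
\X(N)=E_d\otimes_{W_d}N_0\langle\eta\rangle .
\]
This does not depend on $N_0$. The functor $\X$ is exact because $E_d$ is flat over $W_d$. By \eqref{rank}, $\X(N)=0$ if and only if $\dim N<d$. Through $\theta$, the algebra $C$ acts $E_d$-linearly on $\X(N)$, and $C_0$ preserves an $E_d^\circ$-lattice.
\end{empt}

\begin{prop}\label{embedding}
Let $C_0$ be admissible.
\begin{enumerate}
\item If $M$ is a pure $C$-module of dimension $d$, there is a continuous homomorphism $C\to\Mat_e(E_d)$, for some $e\geq1$, with kernel $\Ann_CM$.
\item If $P$ is a prime ideal of $C$, then $C/P$ is pure, and $\dim C/P'<\dim C/P$ for every proper ideal $P'\supsetneq P$.
\end{enumerate}
\end{prop}

\begin{proof}
1) We have $\End_{E_d}\X(M)\cong\Mat_e(E_d)$ with $e\geq1$. For an ideal $I$ of $C$, Lemma \ref{commute}.(iii) gives $I\,\X(M)=\X(IM)$. By purity, this vanishes exactly when $IM=0$.

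2) The ring $C/P$ embeds, as a module, in a finite direct sum of copies of any of its nonzero left ideals. So it is pure. The ideal $P'/P$ contains a regular element $c$. Right multiplication by $c$ is injective on $C/P$, hence injective and then bijective on $\X(C/P)$. Therefore $\X(C/P')=0$.
\end{proof}

\section{Weyl algebras and fields of endomorphisms}

\begin{prop}\label{weyl}
If $A_r$ acts by linear maps on a nonzero finite dimensional vector space over $E_d(t_1,\dots,t_m)$, then $r\leq d$.
\end{prop}

\begin{proof}
Let $K'$ be the completion of $K(t_1,\dots,t_m)$ for the Gauss valuation and let $E_d'$ be the skew field of \ref{skew} over $K'$. The residues of the monomials in $t$ are linearly independent over $\kappa$. So $E_d[t]$ embeds in $E'_d$, and hence so does $E_d(t)$. Extending scalars and replacing $K$ by $K'$, we may suppose $m=0$.

Suppose $r>d$, and let $M_0$ be an $E_d^\circ$-lattice in the given space. Choose $n\geq2$ such that $\pi^nx_j$ and $\pi^n\partial_j$ map $M_0$ into $\pi M_0$, where $x_j,\partial_j$ are the generators of $A_r$. We apply Lemma \ref{commute} to $C_0=E_d^\circ$, to the $2d$ elements $Y_j,\eta_j$, and to $h=\pi^{2n}$. Denote the new variables by $\zeta_1,\dots,\zeta_{2d}$ and the new operators by $Z_1,\dots,Z_{2d}$, so that $[\zeta_i,Z_j]=h\delta_{ij}$.

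On $M_0\langle\zeta\rangle$, consider the $d+r$ pairs of operators
\[
(\pi^n\theta(\eta_j),\ \pi^{n-1}\theta(Y_j))\quad(1\leq j\leq d),\qquad(\pi^n\partial_j,\ \pi^nx_j)\quad(1\leq j\leq r),
\]
and call them $(a_i,b_i)$. They vanish modulo $\pi$ and commute with all $Z_j,\zeta_j$. Distinct pairs commute, and $[a_i,b_i]=h$. Since $d+r\geq2d+1$, we can set
\[
u_i=Z_i+a_i,\qquad v_i=\zeta_i+b_i\qquad(1\leq i\leq2d).
\]
These $4d$ operators commute with each other, and with $a_{2d+1}$ and $b_{2d+1}$.

Modulo $\pi$, the $u_i$ are the elements $Y_j^q,\eta_j^q$ of $\kappa$, and $v_i=\zeta_i$. Thus $(M_0/\pi)[\zeta]$ is free of finite rank $s>0$ over $k(u)[v]$. Every polynomial in $\V[u]$ with nonzero reduction acts bijectively modulo $\pi$, hence bijectively. So the completion $R$ of $\V[u]_{(\pi)}[v]$ acts on $M_0\langle\zeta\rangle$. This module is complete and torsion free, so it is free of rank $s$ over $R$. Taking the trace over $R$ of $[a_{2d+1},b_{2d+1}]=h$ gives $sh=0$, which is false.
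\end{proof}

We also need Quillen's lemma. Ardakov and Wadsley proved it when $C_0/\pi$ is commutative and Gorenstein \cite[\S8]{AW}. The construction of \ref{functor} brings us to the algebra $W_d$, which is of that type. There, as they do, we look for a lattice stable under the endomorphism.

\begin{lem}\label{quillen}
Let $C_0$ be admissible and let $M\neq0$ be a finitely generated $C$-module. Every commutative field $F$ with $K\subset F\subset\End_C(M)$ is finite over $K$.
\end{lem}

\begin{proof}
Put $d=\dim M$ and $E=E_d$. The field $F$ acts on $X=\X(M)$ by functoriality. Let $e=\dim_EX$.

1) \emph{On each composition factor $X'$ of the $E\otimes_KF$-module $X$, the spectral radius $\rho$ is an absolute value of $F$, with $\rho(F^\times)\subset|\pi|^{\mathbb Z/e!}$.} Let $\psi\in F^\times$ and $0\neq x\in X'$. Take a relation $\psi^nx=\sum_{i<n}a_i\psi^ix$ with $a_i\in E$ and $n$ minimal. Put $\sigma=\max|a_i|^{1/(n-i)}$, so that $\sigma^{e!}=|\pi|^j$ for an integer $j$. Give the span of the $\psi^ix$ the norm
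\[
\Big\|\sum_{i<n}c_i\psi^ix\Big\|=\max|c_i|\sigma^i .
\]
On this space $\psi$ has norm at most $\sigma$. On its associated graded module over $\kappa[\pi^{\pm1}]$, it acts by the companion matrix of a polynomial different from $T^n$. Hence $\varphi=\pi^{-j}\psi^{e!}$ is power bounded, and not topologically nilpotent, on this space.

The vectors of $X'$ with bounded $\varphi$-orbit form an $E\otimes F$-submodule, and so do the vectors whose orbit tends to $0$. The first submodule is therefore $X'$ and the second is $0$. Thus $\varphi$ preserves a lattice of $X'$. By Fitting's lemma modulo the powers of $\pi$, it is an automorphism of that lattice. It follows that $\rho(\psi)=\sigma$ and $\rho(\psi^{-1})=\sigma^{-1}$. The spectral radius is ultrametric and submultiplicative on a commutative algebra, so the assertion follows. Let $\rho_1,\dots,\rho_l$ be the distinct absolute values so obtained.

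2) \emph{The residue field of $\rho_1$ is algebraic over $k$.} Otherwise, weak approximation gives $\psi\in F$ with $\rho_1(\psi)=1$ and transcendental residue, and with $\rho_i(\psi)<1$ for $i>1$. It preserves a lattice in each composition factor, hence an $E^\circ$-lattice $X^\circ$ in $X$.

Let $\M$ be the image of $M_0\langle\eta\rangle[1/\pi]$ in $X$. It is stable under $F$, and is a finitely generated torsion free $W_d[1/\pi]$-module of rank $e$. It lies in the $W_d[1/\pi]$-span of a basis of $X$, so $N=\M\cap X^\circ$ is finitely generated over $W_d$. By \eqref{rank}, the submodule $N/\pi$ of $X^\circ/\pi$ has rank $e$, and therefore spans $X^\circ/\pi$. Since $\rho_1(\psi)=1$, the operator $\psi$ is not nilpotent on $N/\pi$. So it has a nonzero eigenvalue on the fibre at some closed point of $\operatorname{Spec}k[Y,\eta]$. Lifting the minimal polynomial of this eigenvalue, we get a monic $f\in\V[T]$, with $f(0)$ a unit, such that $f(\psi)N\neq N$.

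On the other hand $\rho_i(f(\psi))=1$ for all $i$, so $f(\psi)^{-1}$ is power bounded. As $f(\psi)$ preserves $X^\circ$, it is an automorphism of $X^\circ$. It is also an automorphism of $\M$, hence of $N$. This is a contradiction.

3) Let $X'$ be a factor giving $\rho_1$, let $R$ be a finitely generated $\V$-subalgebra of the valuation ring of $\rho_1$, and put $\mathfrak p=\{\psi\in R:\rho_1(\psi)<1\}$. By 2), $R/\mathfrak p$ is a finite extension of $k$. The generators of $R$ commute and are power bounded, so $R$ preserves a lattice $X'^\circ$. The nonzero $\kappa$-space $X'^\circ/\mathfrak pX'^\circ$ has dimension at most $e$ and is a module over the field $\kappa\otimes_kR/\mathfrak p$. Hence $[R/\mathfrak p:k]\leq e$. So $\rho_1$ has finite residue degree and finite ramification index over the complete field $K$, and $[F:K]<\infty$.
\end{proof}

\section{The dimension inequality}

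\begin{ntn}\label{enveloping}
From now on $G$ is a connected linear algebraic group over $K$, $\g=\Lie G$, and $U=U(\g)$ with its usual filtration $(U_n)$. Every semisimple or nilpotent Lie algebra is of this form. Let $\Lambda\subset\g$ be any Lie lattice, $B_0$ the completion of $U(\Lambda)$, and $B=B_0[1/\pi]$. The enveloping algebra of $\Lambda/\pi$ is finite over a finitely generated central subalgebra, so $B_0$ is admissible. The dimension of \ref{dimension} is then that of the characteristic variety used in \cite{AW}.

If $I$ is an ideal of $U$, both $BI$ and $IB$ are the closure of $I$. Hence $IM$ is a $B$-submodule of any $B$-module $M$, and $P\cap U$ is prime for any prime ideal $P$ of $B$.
\end{ntn}

\begin{empt}[Results on $U$]\label{classical}
Let $Q$ be a prime ideal of $U$. Put $A=U/Q$ and $\gamma=\GK A$. Let $\Delta$ be the simple artinian ring of fractions of $A$, and $F$ its centre. We use the following facts.
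\begin{enumerate}[(i)]
\item If $x$ is a nonzero element of a $\Delta$-module, then $\dim_KU_nx\geq\binom{n+\gamma}{\gamma}$ for all $n$. Indeed, $A$ embeds in a finite direct sum of copies of $Ax$, so $\operatorname{gr}(Ax)$ is a graded quotient of $S(\g)$ of dimension $\gamma$. It contains a polynomial ring on $\gamma$ linear forms.
\item $Q$ is primitive if and only if $[F:K]<\infty$. This is part of the Dixmier--Moeglin equivalence; see \cite{IS} for arbitrary fields of characteristic zero and \cite[Chapter 9]{MR} for finiteness.
\item If $a_i,b_i\in A$, then $\sum a_ixb_i=0$ for all $x\in A$ if and only if $\sum a_i\otimes b_i=0$ in $\Delta\otimes_F\Delta^{\op}$ \cite{Martindale}.
\end{enumerate}
\end{empt}

\begin{empt}[The family of translates]\label{family}
Let $L$ be a $U$-module. For $g\in G(K')$, let ${}^gL$ be the space $L_{K'}$ on which $u$ acts as $\Ad(g^{-1})u$. We view $\LL=\OO(G)\otimes_KL$ as the space of regular maps $G\to L$, and let $U$ act on it by
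\[
(u\cdot f)(g)=(\Ad(g^{-1})u)\,f(g).
\]
This action is $\OO(G)$-linear, and the fibre of $\LL$ at $g$ is ${}^gL$. Ideals of $U$ are $G$-stable, so $\Ann L$ kills $\LL$.

For $\xi\in\g$, let $R_\xi$ be the corresponding left invariant vector field, and put $(\nabla_\xi f)(g)=(R_\xi f)(g)+\xi f(g)$. This is an integrable connection on $\LL$. It commutes with $U$, because $R_\xi(\Ad(g^{-1})u)=-[\xi,\Ad(g^{-1})u]$. If $L=Uv$, then $w=1\otimes v$ generates $\LL$ over $\OO(G)\otimes U$, since twisting is an automorphism of this algebra.
\end{empt}

In the next two statements, $D$ is a division algebra over $K$, and a \emph{bimodule} is a $(D,U)$-bimodule on which $K$ acts centrally and which is finite dimensional over $D$.

\begin{lem}\label{nonzero}
Let $X$ be a simple bimodule. Its annihilator $Q$ in $U$ is prime, and with the notation of \ref{classical}, $X$ is a right $\Delta$-module. If $L=Uv$ has annihilator $Q$, then $\FF=X\otimes_U\LL$ is a nonzero finitely generated $D\otimes_K\OO(G)$-module.
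\end{lem}

\begin{proof}
For an ideal $I\not\subset Q$ we have $XI=X$, so $Q$ is prime. The elements of $X$ killed by a regular element of $A$ form a sub-bimodule. If it were $X$, a single regular element would kill a $D$-basis, hence all of $X$. So it is zero, and the regular elements act injectively, hence bijectively.

The annihilator of $w$ in $U$ is a $G$-stable left ideal, so it is an ideal. It kills $v$, hence $L$, and therefore equals $Q$. Thus $A$ embeds in $\LL$, and $\Delta\otimes_A\LL\neq0$. Since $\Delta$ is simple artinian, $\FF=X\otimes_\Delta(\Delta\otimes_A\LL)$ is nonzero. It is generated by $X\otimes w$.
\end{proof}

\begin{prop}\label{algebraic}
Let $X$ be a bimodule and $L$ a finitely generated $U$-module. Let $Q$ be a prime ideal of $U$ which is minimal over $\Ann X$ and minimal over $\Ann L$. Then, for some $m\geq0$ and some
\[
r\geq\GK U/Q-\GK L,
\]
the algebra $A_r$ acts by linear maps on a nonzero finite dimensional vector space over $D(t_1,\dots,t_m)$.
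\end{prop}

\begin{proof}
The composition factors of $X$ have prime annihilators, and a product of these lies in $Q$. By minimality, one of them is $Q$. Likewise, $L$ has a finite filtration whose factors are cyclic with prime annihilator (choose successively nonzero cyclic submodules with maximal annihilator), and one of these annihilators is $Q$. So we may suppose that we are in the situation of Lemma \ref{nonzero}. Put $N=\dim G$ and $\ell=\GK L$. Choose a polynomial subalgebra $K[t_1,\dots,t_N]$ over which $\OO(G)$ is finite. Let $(\OO_n)$ be the degree filtration of $\OO(G)$ for a finite set of generators containing the $t_i$ and the matrix coefficients of $g\mapsto\Ad(g^{-1})$.

1) Let $\FF_n$ be the image of $X\otimes_K\OO_nw$ in $\FF$. We claim that
\begin{equation}\label{growth}
\dim_D\FF_n=O(n^{N+\ell-\gamma}).
\end{equation}
In $\Delta\otimes_A\LL$, write $\Delta\OO_nw=\sum_{i=1}^s\Delta f_iw$ with $f_i\in\OO_n$ and $s$ minimal. Then $\dim_D\FF_n\leq s\dim_DX$. The class of $f_iw$ modulo $\sum_{j<i}\Delta f_jw$ is nonzero. Applying \ref{classical}.(i) to each of these classes, we obtain
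\[
s\binom{n+\gamma}{\gamma}\leq\dim_KU_n\OO_nw\leq\dim_K(\OO_{2n}\otimes U_nv)=O(n^{N+\ell}).
\]
This proves the claim.

2) Choose a maximal subset of the $t_i$, say $t_1,\dots,t_m$, such that $\FF$ is not a torsion module over $D[t_1,\dots,t_m]$. The empty set has this property since $\FF\neq0$. By \eqref{growth}, $m\leq N+\ell-\gamma$. Put
\[
D'=D(t_1,\dots,t_m),\qquad\FF'=D'\otimes_{D[t_1,\dots,t_m]}\FF\neq0 .
\]
The module $\FF'$ is generated over $D'[t_{m+1},\dots,t_N]$ by finitely many elements of $\FF$. By maximality, for every $j>m$, each of them is killed by a nonzero element of $D'[t_j]$. As the $t_j$ are central, $\FF'$ is finite dimensional over $D'$.

3) The connection on $\LL$ induces a $D$-linear integrable connection on $\FF$. Choose $0\neq f\in\OO(G)$ such that $t_1,\dots,t_N$ are \'etale coordinates where $f\neq0$. The $f$-power torsion of $\FF$ is stable under the connection, and is killed by one power of $f$ because $\FF$ is noetherian. Its annihilator in $\OO(G)$ is thus a nonzero ideal stable under all derivations, so it is the unit ideal. Hence $f$ is injective on $\FF$, and bijective on $\FF'$. Consequently
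\[
\FF'=D'\otimes_{D[t_1,\dots,t_m]}\FF[1/f].
\]
For $j>m$, the operators $t_j$ and $\nabla_{\partial/\partial t_j}$ on $\FF[1/f]$ commute with $D[t_1,\dots,t_m]$. They define a $D'$-linear action of $A_{N-m}$ on $\FF'$, and $N-m\geq\gamma-\ell$.
\end{proof}

\begin{thm}\label{inequality}
Let $M$ be a nonzero finitely generated $B$-module and $L$ a finitely generated $U$-module having the same annihilator $I$ in $U$. Then
\[
\dim M+\GK L\geq\GK U/I .
\]
\end{thm}

\begin{proof}
Choose a prime $Q$ minimal over $I$ with $\GK U/Q=\GK U/I$. Take a finite filtration of $M$ with pure factors. A product of their annihilators in $U$ lies in $Q$, so $Q$ is minimal over $\Ann_UM'$ for some factor $M'$. Put $d=\dim M'\leq\dim M$. By Proposition \ref{embedding}, the space of row vectors $E_d^e$ is an $(E_d,U)$-bimodule with annihilator $\Ann_UM'$. Propositions \ref{algebraic} and \ref{weyl} give $\GK U/Q-\GK L\leq d$.
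\end{proof}

\section{Primitive ideals}

\begin{lem}\label{trace}
If $P$ is a primitive ideal of $B$, then $Q=P\cap U$ is a primitive ideal of $U$.
\end{lem}

\begin{proof}
Let $M$ be a simple $B$-module with annihilator $P$, and use the notation of \ref{classical}. For a nonzero ideal $I$ of $A$, the submodule $IM$ is nonzero, so $IM=M$. The space $\{x\in M:Ix=0\}$ is closed and $U$-stable, hence a proper $B$-submodule, hence zero.

Given $c\in F$, take $I=\{a\in A:ca\in A\}$. For $x\in M$ there is a unique $c(x)\in M$ such that
\[
b\,c(x)=(cb)\,x\quad\text{for all }b\in I;
\]
if $x=\sum a_ix_i$ with $a_i\in I$, it is $\sum(ca_i)x_i$. The map $x\mapsto c(x)$ is $U$-linear and has closed graph. So it is continuous, hence $B$-linear. The displayed condition for any nonzero ideal contained in $I$ already determines $c(x)$, so we obtain a homomorphism of $K$-algebras $F\to\End_B(M)$. By Lemma \ref{quillen}, $[F:K]<\infty$, and \ref{classical}.(ii) applies.
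\end{proof}

\begin{thm}\label{fibres}
Let $Q$ be a primitive ideal of $U$. Every prime ideal $P$ of $B$ with $P\cap U=Q$ satisfies
\[
\dim B/P=\GK U/Q
\]
and is minimal over $BQ$. In particular these primes are finite in number, and none of them contains another.
\end{thm}

\begin{proof}
We use the notation of \ref{classical}, and write $A_{\leq n}$ for the image of $U_n$ in $A$. The image of $U(\Lambda)\cap U_n$ in $B_0/(P\cap B_0)$ is a free $\V$-module of rank $\dim_KA_{\leq n}$. Reducing modulo $\pi$ gives $\dim B/P\leq\gamma$.

For the opposite inequality we work with $G\times G$ and $\Lambda\times\Lambda$, identifying $U(\g\times\g)$ with $U\otimes U^{\op}$. Left and right multiplication make $B/P$ a cyclic module over the affinoid enveloping algebra of $\Lambda\times\Lambda$. Its dimension is unchanged, since the lattice and the filtration generated by $1$ are unchanged. The submodule $A$ is dense in $B/P$, so $A$ and $B/P$ have the same annihilator $J$ in $U\otimes U^{\op}$.

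The space $A_{\leq n}$ contains at least $\dim_KA_{\leq n}/[F:K]$ elements $a_i$ which are linearly independent over $F$. By \ref{classical}.(iii), the $a_i\otimes a_j$ are linearly independent modulo $J$. Therefore
\begin{equation}\label{double}
\GK(U\otimes U^{\op})/J\geq2\gamma .
\end{equation}
Theorem \ref{inequality}, applied to $M=B/P$ and $L=A$, gives $\dim B/P+\gamma\geq2\gamma$.

Finally, if $P''$ is prime and $BQ\subset P''\subset P$, then $P''\cap U=Q$, so $\dim B/P''=\dim B/P$. Proposition \ref{embedding} gives $P''=P$.
\end{proof}

\begin{thm}\label{gabber}
For every simple $B$-module $M$,
\[
2\dim M\geq\dim B/\Ann_BM=\GK U/\Ann_UM .
\]
\end{thm}

\begin{proof}
The equality follows from \ref{trace} and \ref{fibres}. Put $d=\dim M$ and $Q=\Ann_UM$, and keep the notation of the previous proof. Proposition \ref{embedding} gives an $(E_d,U)$-bimodule with annihilator $Q$, and one of its composition factors has annihilator $Q$. By Lemma \ref{nonzero}, we get an embedding $\Delta\subset\Mat_e(E_d)$. Since $E_d\cong E_d^{\op}$, we also get $\Delta^{\op}\subset\Mat_e(E_d)$.

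The skew field $E_{2d}$ contains two commuting copies of $E_d$. The map $E_d\otimes_KE_d\to E_{2d}$ is injective: finite dimensional $K$-subspaces of $E_d$ have orthonormal bases, and $\kappa\otimes_k\kappa$ embeds in the residue field of $E_{2d}$. Hence $\Delta\otimes_K\Delta^{\op}$ acts faithfully on the space of row vectors $E_{2d}^{e^2}$. As $F/K$ is finite and separable, $\Delta\otimes_F\Delta^{\op}$ is a direct factor of this algebra. The corresponding summand is an $(E_{2d},U\otimes U^{\op})$-bimodule whose annihilator is $J$, by \ref{classical}.(iii).

Apply Proposition \ref{algebraic} to this bimodule, to $L=A$, and to a minimal prime over $J$ of largest dimension. With \eqref{double} and Proposition \ref{weyl}, this gives $2\gamma-\gamma\leq2d$.
\end{proof}

\begin{thm}\label{main}
A prime ideal $P$ of $B$ is primitive if and only if $Q=P\cap U$ is primitive. In this case, let $L$ be any simple $U$-module with annihilator $Q$. There exist a finite extension $K'/K$, an element $g\in G(K')$ and a simple quotient $S$ of the $B_{K'}$-module
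\[
B_{K'}\otimes_{U_{K'}}{}^gL
\]
such that $\Ann_BS=P$.
\end{thm}

\begin{proof}
One implication is Lemma \ref{trace}. Suppose that $P$ is prime and that $L$ is a simple $U$-module with annihilator $Q$.

1) Put $E=E_d$ with $d=\dim B/P$. Proposition \ref{embedding}, applied to $B/P$, gives a finite dimensional $E$-space with a continuous right action of $B$ whose annihilator is $P$. Its $E$-subspaces are closed, so those which are $U$-stable are $B$-stable. Let $X$ be a composition factor whose annihilator in $U$ is $Q$. By Lemma \ref{nonzero}, $X\otimes_U\LL$ is a nonzero finitely generated $E\otimes_K\OO(G)$-module. Let $T$ be a simple quotient of it.

By a theorem of Amitsur and Small \cite{AS}, a simple module over a polynomial ring in finitely many central variables over a division ring is finite dimensional over that division ring. So $\dim_ET<\infty$. Choose generators $t_1,\dots,t_s$ of $\OO(G)$, and multiply them by a power of $\pi$ so that they preserve an $E^\circ$-lattice of $T$.

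2) The space $H=\Hom_E(X,T)$ has commuting actions of $B$ and $\OO(G)$ and is killed by $P$. It contains a complete lattice stable under $B_0$ and the $t_i$. Hence it is a module over $C=B_0\langle t_1,\dots,t_s\rangle[1/\pi]$. The surjection $X\otimes_U\LL\to T$ corresponds to a nonzero $U\otimes\OO(G)$-linear map $\LL\to H$. Its image generates a nonzero cyclic $C$-module. Let $S$ be a simple quotient of that module. Then $PS=0$, and the image of $\LL$ generates $S$.

The algebra $B_0\langle t\rangle$ is admissible, and the $t_i$ generate a commutative subfield of the division ring $\End_C(S)$. By Lemma \ref{quillen}, this field is a finite extension $K'$ of $K$. Let $\mathfrak m$ be the kernel of $K[t]\to K'$. It contains the ideal of $G$, so it defines a point $g\in G(K')$. We have $C/\mathfrak mC=B_{K'}$ and $\LL/\mathfrak m\LL={}^gL$. Thus $S$ is a simple quotient of $B_{K'}\otimes_{U_{K'}}{}^gL$.

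3) Put $P'=\Ann_BS\supset P$. Since $S$ is finitely generated over $B$, it has a maximal $B$-submodule $S_1$. The intersection of the $aS_1$, for $a\in K'^\times$, is a proper $B_{K'}$-submodule, hence zero. So $P'=\Ann_B(S/S_1)$ is primitive.

Suppose that $I=P'\cap U$ strictly contains $Q$. Then $IL=L$, and $I\cdot{}^gL={}^gL$ because $I$ is $G$-stable. The image of ${}^gL$ in $S$ is then zero, although it generates $S$. Hence $P'\cap U=Q$, and $P'=P$ by Theorem \ref{fibres}.
\end{proof}

\begin{coro}\label{duflo}
Let $\Lambda$ be any Lie lattice in $\g$ and let $P$ be a primitive ideal of $B$.
\begin{enumerate}
\item If $\g$ is semisimple, there are a finite extension $K'/K$, a Borel subalgebra $\mathfrak b\subset\g_{K'}$ and a simple $B_{K'}$-module $S$, generated by an eigenvector of $\mathfrak b$, with $P=\Ann_BS$.
\item If $G$ is solvable, there are a finite extension $K'/K$, a form $\lambda\in\g_{K'}^*$ and a polarisation $\mathfrak b$ at $\lambda$ such that $P$ is the annihilator in $B$ of a simple quotient of $B_{K'}\otimes_{U(\mathfrak b)}K'$. Here $\mathfrak b$ acts on $K'$ by $\lambda+\frac12\operatorname{tr}\ad_{\g_{K'}/\mathfrak b}$. If $\g$ is nilpotent, $P$ is moreover maximal.
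\end{enumerate}
\end{coro}

\begin{proof}
Let $\overline K$ be an algebraic closure of $K$. In the semisimple case, every primitive ideal of $U_{\overline K}$ is the annihilator of a simple highest weight module \cite{Duflo}. In the solvable case, it is the annihilator of a simple module induced from a polarisation by a character of the stated form \cite[\S6.1]{Dixmier}. Both classes of modules are stable under translation by $G$.

Put $Q=P\cap U$. The primes of $U_{\overline K}$ over $Q$ correspond to the finitely many simple factors of $\Delta\otimes_K\overline K$. These have centre $\overline K$, so the primes are primitive by \ref{classical}.(ii). Choose for each of them a simple module of the above kind, and a finite extension $K_1$ over which all these modules are defined.

Let $M$ be a simple $B$-module with annihilator $P$, and let $P_1$ be the annihilator of a simple quotient of $M_{K_1}$. Then $P_1\cap B=P$. The prime $P_1\cap U_{K_1}$ lies over $Q$, so it is the annihilator of one of the chosen modules. We apply Theorem \ref{main} over $K_1$ to $P_1$ and to this module.

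If $\g$ is nilpotent, $Q$ is maximal \cite[\S4.7]{Dixmier}. A maximal ideal of $B$ containing $P$ then lies over $Q$, and equals $P$ by Theorem \ref{fibres}.
\end{proof}

\begin{ex}\label{example}
Let $p$ be odd and let $\mathsf e,\mathsf f,\mathsf h$ be the standard basis of $\mathfrak{sl}_2$. The elements $\pi\mathsf e,\pi\mathsf f$ and $z=\pi^2\mathsf h$ span a Lie lattice $\Lambda$, and $\Lambda/\pi$ is the Heisenberg algebra with centre $kz$. Put $\Omega=\mathsf h^2+2\mathsf{ef}+2\mathsf{fe}$ and $Q=(\pi^4\Omega-1)U$. This ideal is maximal, because its central character is not integral.

We have $\pi^4\Omega-1\equiv z^2-1$ modulo $\pi B_0$. So $R=B_0/(\pi^4\Omega-1)$ is torsion free, and $R/\pi$ is a product of two Weyl algebras over $k$. Lift one of the two central idempotents to an idempotent $\varepsilon\in R$. The summands $\varepsilon R(1-\varepsilon)$ and $(1-\varepsilon)R\varepsilon$ vanish modulo $\pi$, so $\varepsilon$ is central. Hence at least two primitive ideals of $B$ lie over $Q$.

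Moreover, $\mathsf n=\mathsf h+\mathsf e-\mathsf f$ is nilpotent, and $\pi^2\mathsf n\equiv z$ is a unit in $R$. No $B/BQ$-module has a nonzero highest weight vector for the Borel subalgebra containing $\mathsf n$. So $\mathfrak b$ cannot be prescribed in Corollary \ref{duflo}.
\end{ex}

\begin{rem}
Let $\Lambda=\pi^n\Lie(\mathbf G)$, with $n\geq0$ and $\mathbf G$ split semisimple over $\V$. In this case $\mathfrak b$ can be prescribed, for every $p$. Indeed, let $\V'$ be the valuation ring of $K'$. The group $\mathbf G(\V')$ acts on $B_{K'}$ and is transitive on the Borel subalgebras of $\g_{K'}$. It preserves every ideal $I$ of $B_{K'}$: for $b\in I$, the analytic map $g\mapsto\Ad(g)b \bmod I$ on the connected affinoid group attached to $\mathbf G$ has zero Taylor series at the identity, so it vanishes. Twisting $S$ by an element of $\mathbf G(\V')$ therefore moves $\mathfrak b$ without changing the annihilator. This recovers, over a finite extension, the description by highest weight modules in \cite{Stanciu}.
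\end{rem}

\end{document}
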